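\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Sob}{\mathcal H}
\newcommand{\uom}{\underline\omega}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Quantum singular complete integrability by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider commuting perturbations of $m\le l$ linear quantum Hamiltonians on the torus $\T^l$, whose symbols depend on the momenta only through the unperturbed Hamiltonians. Paul and Stolovitch proved by a Newton scheme that such a family is unitarily conjugate to an analytic function of the unperturbed one, uniformly in the Planck constant. We give a short proof of this theorem. The logarithmic derivative of the joint eigenfunctions is the fixed point of a contraction which contains no small divisor, and a single linear cohomological equation remains to be solved. As a result the Brjuno condition can be weakened, and the admissible size of the perturbation does not depend on the arithmetic of the frequencies.
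\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The Rayleigh--Schr\"odinger series of an isolated simple eigenvalue converges when the perturbation is small compared with the distance to the rest of the spectrum \cite{Ka}. If the unperturbed point spectrum is dense, this distance vanishes and the series contains small divisors. The usual remedy is to borrow the rapidly convergent schemes of classical mechanics.

On the classical side, R\"ussmann \cite{Ru} showed that, under an arithmetic condition, an analytic Hamiltonian whose Birkhoff normal form is a function of its quadratic part can be normalized by a convergent transformation. Vey \cite{Ve} obtained convergence without such a condition for complete systems of commuting Hamiltonians. Stolovitch \cite{St} treated commuting families of vector fields of intermediate size.

A quantum version of R\"ussmann's theorem on the torus is due to Graffi and Paul \cite{GP}. It was extended to commuting families by Paul and Stolovitch \cite{PS}. Both proofs are KAM iterations, which compose infinitely many unitary transformations and estimate commutators on a shrinking scale of domains. Among later works, \cite{PSa} estimates quantum normal forms of finite order by mould calculus, and \cite{Ar} treats general perturbations corrected by a counterterm. We know of no other proof of the theorem of \cite{PS}.

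The goal of this paper is to prove that theorem by constructing the eigenfunctions directly. No result of the papers just quoted is used.

\medskip
Let $1\le m\le l$ and let $\omega$ be a real $m\times l$ matrix with rows $\omega_1,\dots,\omega_m$. For $0<\hbar\le1$ we consider on $L^2(\T^l)$ the vectors of operators
\[
L=(L_\mu)_{\mu=1\dots m},\qquad L_\mu=-i\hbar\,\omega_\mu\cdot\nabla_x,\qquad H=L+V.
\]
We fix an integer $k\ge0$ and numbers $0<\rho'<\rho$ and $0<\sigma'<\sigma$, and we put
\[
\Omega=\{z\in\C^m:\ |\Im z|<\sigma'\}.
\]

\medskip
\centerline{\textbf{Main assumptions}}
\smallskip
\begin{itemize}
\item[(A1)] One has $\omega q\ne0$ for $q\in\Z^l\setminus\{0\}$, and
\[
\limsup_{|q|\to\infty}\frac1{|q|}\log\frac1{|\omega q|}<\rho'.
\]
\item[(A2)] $V$ is the Weyl quantization of $\V(\omega\xi,x,\hbar)$, where $\V:\R^m\times\T^l\times[0,1]\to\R^m$ is $k$ times differentiable in $\hbar$,
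\[
\partial_\hbar^j\V(z,x,\hbar)=\sum_{q\in\Z^l}\int_{\R^m}\partial_\hbar^jv(p,q,\hbar)\,e^{ip\cdot z+iq\cdot x}\,dp\qquad(0\le j\le k),
\]
and
\[
\|\V\|_{\sigma,\rho,k}:=\sup_{\hbar\in[0,1]}\sum_{j=0}^k\sum_{q\in\Z^l}\int_{\R^m}|\partial_\hbar^jv(p,q,\hbar)|\,e^{\sigma|p|+\rho|q|}\,dp<\infty .
\]
\item[(A3)] $[H_\mu,H_\nu]=0$ on $C^\infty(\T^l)$, for $1\le\mu,\nu\le m$.
\end{itemize}

\medskip
With $\delta=(\sigma-\sigma')/2$, define
\begin{equation}\label{C}
C=\sup_{p\in\R^m,\,q\in\Z^l}(1+|p|)(1+|p\omega|)^k(1+|q|)^k\,e^{-\delta|p|-(\rho-\rho')|q|}<\infty .
\end{equation}

\begin{theorem}\label{main}
Let $H$ satisfy the Main assumptions, and suppose that
\begin{equation}\label{small}
\kappa:=C\,\|\V\|_{\sigma,\rho,k}\le\tfrac14\min(1,\sigma',\sigma-\sigma').
\end{equation}
Then there is a family of maps $B^\hbar:\Omega\to\C^m$, $k$ times differentiable in $\hbar\in[0,1]$, with the following properties.
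\begin{enumerate}
\item For $0\le j\le k$ and $\hbar\in[0,1]$, the map $\partial_\hbar^jB^\hbar$ is holomorphic in $\Omega$, and $|\partial_\hbar^j(B^\hbar(z)-z)|\le j!\,\kappa$ there.
\item For each $\hbar\in(0,1]$ there is a unitary operator $U$ such that
\[
U^{-1}H_\mu U=B^\hbar_\mu(L),\qquad \mu=1,\dots,m.
\]
In particular $H_\mu$ has pure point spectrum, with eigenvalues $B_\mu^\hbar(\hbar\omega n)$, $n\in\Z^l$.
\end{enumerate}
\end{theorem}

This contains the main theorem of \cite{PS}, which is Theorem 1 there. Let us compare the two statements.

\emph{Frequencies.} The generalized Brjuno condition of \cite{PS} reads $\sum_s2^{-s}\log\mathcal M_{2^s}<\infty$, where $\mathcal M_M$ is nondecreasing and $|\omega q|^{-1}\le\mathcal M_M$ for $0<|q|\le M$. It forces $M^{-1}\log\mathcal M_M\to0$, so (A1) holds for every $\rho'>0$. Moreover \eqref{small} involves no arithmetic constant. The relation between the Diophantine constants and the size of $V$ required in \cite[Theorem 3]{PS} is therefore unnecessary.

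\emph{Norms.} For $\sigma=\rho\uom$, where $\uom=\sum_\mu|\omega_\mu|$, our norm is at most the norm $\|\cdot\|_{\rho,\uom,k}$ of \cite{PS}. The additional smallness condition imposed there on the gradient of the mean of $\V$ is not needed.

\emph{Domain.} We obtain every width $\sigma'<\rho\uom$. This covers the widths $(\rho-2\alpha)\uom$ of the detailed statements in \cite[\S9]{PS}, and also their rescaled form, by taking $\sigma=\lambda\rho\uom$. The domain is abbreviated to $\{|\Im z_\mu|<\rho/2\}$ in \cite[Theorem 1]{PS}. This set lies in $\Omega$, for a suitable $\sigma'$, under the normalization $\uom>\sqrt m/2$. Some normalization is necessary for that wording to be correct, as Remark \ref{width} shows.

The estimates in symbol norms and the classical counterpart which \cite[\S9]{PS} adds to the main theorem are not considered here.

\medskip
The two extreme cases are the following.

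\begin{coro}[$m=l$]\label{vey}
If $\omega$ is an invertible square matrix, the conclusions of Theorem \ref{main} hold for every commuting family $L+V$ whose Weyl symbol, written in the variables $(\omega\xi,x)$, is real and satisfies \eqref{small}.
\end{coro}

\begin{coro}[$m=1$]
For a single operator, the conclusions of Theorem \ref{main} hold under {\rm(A1)}, {\rm(A2)} and \eqref{small}.
\end{coro}

We end with the origin of the ideas. Passing to the logarithmic derivative of an eigenfunction is the Riccati substitution of the WKB method. Here it gives a nonlocal equation, of the kind which arises for linear differential equations with small delays in the theory of Ryabov \cite{Ry} and Driver \cite{Dr}. Solving a projected equation and then removing the remainder by an integrability condition is Kuranishi's device \cite{Ku}. Commutativity plays a similar role in \cite{Mo}, and at each step of the iteration in \cite{PS}. Finally, for monotone quasiperiodic operators, \cite{KPS} also constructs the eigenfunctions first, by resumming the perturbation series, and proves their completeness afterwards by localizing in energy.

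\section*{Notations}

We write $|\cdot|$ for the Hermitian norm and $a\cdot b=\sum a_\mu b_\mu$ for the bilinear product. For $q\in\R^l$ and $p\in\R^m$ we have $\omega q\in\R^m$ and $p\omega=\sum p_\mu\omega_\mu\in\R^l$.

The torus $\T^l=(\R/2\pi\Z)^l$ carries its normalized measure, and $\|\cdot\|$ is the norm of $L^2(\T^l;\C)$ or $L^2(\T^l;\C^m)$. We put $e_n(x)=e^{in\cdot x}$ and $z_n=\hbar\omega n$, so that $Le_n=z_ne_n$. The common domain of the $L_\mu$ is $\D$, and the Fourier coefficients in $x$ of a function $g$ are $\hat g_q$. We abbreviate
\[
\int K_{p,q}\,dv:=\sum_{q\in\Z^l}\int_{\R^m}K_{p,q}\,v(p,q,\hbar)\,dp,
\qquad
(\tau_yg)(z,x,\hbar):=g(z,x+\hbar y,\hbar).
\]
The superscript of $B^\hbar$ is omitted from now on.

\section{Strategy of the proof}

We look for joint eigenfunctions $\psi_n=e^{iS(z_n,x)/\hbar}e_n$ with a complex phase $S$. By (A2), $V$ is a superposition of multiplications and of translations in the directions $p\omega$. Hence $H\psi_n/\psi_n$ depends on $S$ only through $f=\omega\nabla_xS$, and the eigenvalue equation takes the form
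\begin{equation}\label{riccati}
z+f+\Phi(f)=B(z),\qquad z=z_n .
\end{equation}
At $\hbar=0$ one has $\Phi(f)=\V(z+f,x,0)$, and \eqref{riccati} is the Hamilton--Jacobi equation. The point is that $\Phi$ is a contraction, uniformly in $\hbar$, and involves no small divisor.

For $m>1$ the system \eqref{riccati} is overdetermined, since $f$ must be of the form $\omega\nabla_xS$. In Section \ref{weyl} we solve its projection onto such vectors, and this already produces $B$. In Section \ref{coho} we recover $S$ from $f$, which is the only division by $\omega q$, and we deduce from (A3) that the rest of \eqref{riccati} holds. In Section \ref{complete} we show that the $\psi_n$ form a basis.

\section{Norms}

Let $\A$ be the space of series $g=\sum_q\hat g_q(z,\hbar)e_q(x)$ with two properties. The derivatives $\partial_\hbar^a\hat g_q$, $a\le k$, exist on $\Omega\times[0,1]$ and are holomorphic in $z$. The norm $N(g):=N_1(g)$ is finite, where for $0<t\le1$
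\[
N_t(g)=\sup_{\hbar\in[0,1]}\sum_{q\in\Z^l}e^{\rho'|q|}\sum_{a+c\le k}t^{a+c}\,\frac{|q|^c}{a!\,c!}\,\sup_{z\in\Omega}|\partial_\hbar^a\hat g_q(z,\hbar)| .
\]
The same formula is used on $\A^m$. The parameter $t$ only serves to handle the derivatives in $\hbar$; for $k=0$ all the $N_t$ coincide.

\begin{lemma}\label{alg}
$\A$ is a Banach algebra, and
\begin{enumerate}
\item $N_t(gg')\le N_t(g)N_t(g')$ and $t^kN(g)\le N_t(g)\le N(g)$;
\item $N_t(\tau_yg)\le N(g)$ if $y\in\R^l$ and $t(1+|y|)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Completeness follows from the theorems on uniform limits of derivatives and of holomorphic functions. The product inequality follows from Leibniz's rule and
\[
\frac{|q+q'|^c}{c!}\le\sum_{d+d'=c}\frac{|q|^d}{d!}\frac{|q'|^{d'}}{d'!}.
\]
The comparison of $N_t$ with $N$ is clear. The coefficients of $\tau_yg$ are $e^{i\hbar y\cdot q}\hat g_q$. By Leibniz's rule, their inner sum in the definition of $N_t$ is at most
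\[
\sum_{a+c+d\le k}t^{a+c+d}\,\frac{|q|^c(|y||q|)^d}{a!\,c!\,d!}\sup_z|\partial_\hbar^a\hat g_q|
=\sum_{a+c\le k}t^{a}\,\frac{\big(t(1+|y|)|q|\big)^c}{a!\,c!}\sup_z|\partial_\hbar^a\hat g_q| ,
\]
which gives (2).
\end{proof}

\section{Weyl quantization and first estimates}\label{weyl}

\subsection{Weyl quantization}

The Weyl quantization of the symbol $e^{ip\omega\cdot\xi+iq\cdot x}$ maps $u(x)$ to $e^{iq\cdot(x+\hbar p\omega/2)}u(x+\hbar p\omega)$. Since $e^{ip\cdot L}$ is the translation by $\hbar p\omega$, this means that
\begin{equation}\label{V}
V=\int\chi_{p,q}\,e^{ip\cdot L}\,dv,\qquad\chi_{p,q}=\tau_{p\omega/2}\,e_q .
\end{equation}
Thus $V_\mu$ is bounded on every Sobolev space $\Sob^s(\T^l)$. It is symmetric because $\V$ is real, so $H_\mu$ is self-adjoint on the domain of $L_\mu$.

\begin{lemma}\label{strong}
The spectral measures of $H_1,\dots,H_m$ commute.
\end{lemma}

\begin{proof}
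On $\Sob^2$ the operator $(L_\mu-\zeta)^{-1}$ has norm at most $|\Im\zeta|^{-1}$. By a Neumann series, $G=(H_\mu-\zeta)^{-1}$ and $G'=(H_\nu-\zeta')^{-1}$ therefore preserve $\Sob^2$ when $|\Im\zeta|$ and $|\Im\zeta'|$ are large. By continuity (A3) holds on $\Sob^2$. For $u\in\Sob^2$ we get $(H_\mu-\zeta)(H_\nu-\zeta')GG'u=u$, that is, $GG'u=G'Gu$. So the bounded normal operators $G$ and $G'$ commute with each other and with each other's adjoints, and the lemma follows.
\end{proof}

\subsection{The fundamental estimate}

For $f\in\A^m$ define
\[
K_{p,q}(f)=\chi_{p,q}\exp\Big(ip\cdot z+ip\cdot\int_0^1\tau_{sp\omega}f\,ds\Big),
\qquad
\Phi(f)=\int K_{p,q}(f)\,dv .
\]

\begin{proposition}\label{est}
If $N(f)\le\delta$ and $N(f')\le\delta$, then
\begin{equation}\label{K}
(1+|p|)\,N(K_{p,q}(f))\le Ce^{\sigma|p|+\rho|q|},
\end{equation}
and
\[
N(\Phi(f))\le\kappa,\qquad N(\Phi(f)-\Phi(f'))\le\kappa\,N(f-f').
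\]
\end{proposition}

\begin{proof}
Take $t=(1+|p\omega|)^{-1}$. By Lemma \ref{alg}(2),
\[
N_t(\chi_{p,q})\le(1+|q|)^ke^{\rho'|q|},\qquad N_t\Big(p\cdot\int_0^1\tau_{sp\omega}f\,ds\Big)\le|p|\,N(f),
\]
and clearly $N_t(e^{ip\cdot z})\le e^{\sigma'|p|}$. We expand the exponential in the algebra norm $N_t$, and then use $N\le t^{-k}N_t$. This gives
\[
N(K_{p,q}(f))\le(1+|p\omega|)^k(1+|q|)^ke^{\rho'|q|+(\sigma'+\delta)|p|}.
\]
It also gives the same bound, multiplied by $|p|N(f-f')$, for $N(K_{p,q}(f)-K_{p,q}(f'))$. Since $\sigma'+\delta=\sigma-\delta$, the definition \eqref{C} yields \eqref{K} and
\[
N(K_{p,q}(f)-K_{p,q}(f'))\le Ce^{\sigma|p|+\rho|q|}N(f-f').
\]
It remains to integrate. For these kernels, Leibniz's rule under the integral sign\footnote{No continuity of $\partial_\hbar^kv$ is required. For $j<k$ and $K\in C_c^\infty(\R^m\times\Z^l)$, Parseval's formula shows that $\sum\int K\,\partial_\hbar^jv\,dp$ has the $\hbar$-derivative $\sum\int K\,\partial_\hbar^{j+1}v\,dp$. By uniform approximation this holds for every continuous $K=o(e^{\sigma|p|+\rho|q|})$. In particular $\partial_\hbar^jv$ is Lipschitz in $\hbar$ for the weighted $L^1$ norm. Dominated convergence then allows $K$ to depend on $\hbar$.} gives
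\[
N\Big(\int K_{p,q}\,dv\Big)\le\|\V\|_{\sigma,\rho,k}\,\sup_{p,q}\,e^{-\sigma|p|-\rho|q|}N(K_{p,q}),
\]
and both estimates on $\Phi$ follow.
\end{proof}

\subsection{Construction of $B$}

Define $P$ on $\A^m$ by
\[
\widehat{(Pg)}_0=0,\qquad\widehat{(Pg)}_q=\frac{\omega q\cdot\hat g_q}{|\omega q|^2}\,\omega q\quad(q\ne0).
\]
On each coefficient $P$ acts as an orthogonal projection of $\C^m$. Hence $P^2=P$ and $N(Pg)\le N(g)$, however small $\omega q$ may be. By \eqref{small} and Proposition \ref{est}, $-P\Phi$ is a contraction of the ball $\{N(f)\le\delta\}$ into itself. \emph{From now on $f$ is its fixed point.} We set
\begin{equation}\label{def}
f=-P\Phi(f),\qquad b=\widehat{\Phi(f)}_0,\qquad B(z)=z+b(z),\qquad r=f+\Phi(f)-b .
\end{equation}
Then $Pf=f$, $Pr=0$ and $\hat r_0=0$. The bound $N(b)\le\kappa$ proves part (1) of Theorem \ref{main}.

By Cauchy's inequality, a bounded holomorphic map $g$ on $\Omega$ satisfies
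\begin{equation}\label{cauchy}
|g(z)-g(z')|\le\frac{\sup_\Omega|g|}{\sigma'}\,|z-z'|\qquad(z,z'\in\R^m).
\end{equation}
So $b$ is $\frac14$-Lipschitz on $\R^m$ by \eqref{small}, and $B$ is injective on $\R^m$.

\section{The cohomological equation}\label{coho}

In this section and the next, $\hbar\in(0,1]$ is fixed.

\subsection{The phase}

Since $Pf=f$, the equation $\omega\nabla_xS=f$ is solved by
\[
S(z,x)=\sum_{q\ne0}\frac{\omega q\cdot\hat f_q(z)}{i\,|\omega q|^2}\,e_q(x).
\]
We have $|\hat S_q|\le\delta e^{-\rho'|q|}/|\omega q|$ on $\Omega$, which decays exponentially by (A1). Put
\[
\varphi=e^{iS/\hbar},\qquad\Gamma=\exp\Big(\frac1\hbar\sum_q\sup_\Omega|\hat S_q|\Big).
\]
Then $\varphi$ is smooth in $x$ and holomorphic in $z$, and expanding the exponential gives
\begin{equation}\label{Gamma}
|\varphi^{\pm1}|\le\Gamma,\qquad\sum_q\sup_\Omega|\hat\varphi_q|\le\Gamma .
\end{equation}
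The constant $\Gamma$ may be very large; only its finiteness will matter. We write $\varphi_n=\varphi(z_n,\cdot)$ and $\psi_n=\varphi_ne_n$.

\begin{lemma}\label{conj}
For each $n\in\Z^l$ one has on $\D$
\begin{equation}\label{key}
\varphi_n^{-1}\big(H-B(z_n)\big)\varphi_n=(L-z_n)+R+r(z_n,\cdot),
\end{equation}
where the vector of operators $R$, which depends on $n$, satisfies
\begin{equation}\label{R}
\|Ru\|\le\tfrac14\|(L-z_n)u\|\qquad(u\in\D).
\end{equation}
\end{lemma}

\begin{proof}
All functions are evaluated at $z=z_n$. From $\omega\nabla_xS=f$ we get $\varphi_n^{-1}L\varphi_n=L+f$ and
\[
\frac{\varphi_n(x+\hbar p\omega)}{\varphi_n(x)}=\exp\Big(ip\cdot\int_0^1f(x+s\hbar p\omega)\,ds\Big).
\]
Therefore \eqref{V} gives
\[
\varphi_n^{-1}V\varphi_n=\int K_{p,q}(f)\,e^{ip\cdot(L-z_n)}\,dv=\Phi(f)+R,
\]
where
\[
R=\int K_{p,q}(f)\big(e^{ip\cdot(L-z_n)}-1\big)\,dv .
\]
With \eqref{def} this is \eqref{key}. Since $\|(e^{ip\cdot(L-z_n)}-1)u\|\le|p|\,\|(L-z_n)u\|$, the estimate \eqref{K} gives $\|Ru\|\le\kappa\|(L-z_n)u\|$, and $\kappa\le\frac14$.
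\end{proof}

\subsection{Vanishing of the remainder}

For $m=1$ the projection $P$ only removes the mean, so $r=0$. In general this is a consequence of (A3).

\begin{proposition}\label{vanish}
For every $n\in\Z^l$ one has $r(z_n,\cdot)=0$, and hence $H\psi_n=B(z_n)\psi_n$.
\end{proposition}

\begin{proof}
Write $r=(r_1,\dots,r_m)$ for the smooth function $r(z_n,\cdot)$, and let $A_1,\dots,A_m$ be the components of the left side of \eqref{key}. By \eqref{R} we have $Re_n=0$. Thus $A_\nu e_n=r_\nu e_n$, and
\[
A_\mu A_\nu e_n=(L_\mu r_\nu)\,e_n+R_\mu(r_\nu e_n)+r_\mu r_\nu e_n .
\]
The $A_\mu$ commute on smooth functions, so
\begin{equation}\label{curl}
(L_\mu r_\nu-L_\nu r_\mu)\,e_n=R_\nu(r_\mu e_n)-R_\mu(r_\nu e_n).
\end{equation}
Let
\[
X^2=\sum_{\mu,\nu}\|L_\mu r_\nu\|^2=\hbar^2\sum_q|\omega q|^2|\hat r_q|^2<\infty .
\]
The condition $Pr=0$ says that $\omega q\cdot\hat r_q=0$ for all $q$. By Lagrange's identity,
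\[
\sum_{\mu,\nu}\|L_\mu r_\nu-L_\nu r_\mu\|^2=2\hbar^2\sum_q\big(|\omega q|^2|\hat r_q|^2-|\omega q\cdot\hat r_q|^2\big)=2X^2 .
\]
On the other hand, \eqref{R} gives $\sum_{\mu,\nu}\|R_\mu(r_\nu e_n)\|^2\le X^2/16$. So \eqref{curl} implies $\sqrt2\,X\le X/2$, that is, $X=0$. Hence $\hat r_q=0$ for $q\ne0$, and $\hat r_0=0$ by construction. Finally $A_\nu e_n=0$ is the eigenvalue equation.
\end{proof}

\section{Completeness and proof of Theorem \ref{main}}\label{complete}

The vectors $B(z_n)$ are joint eigenvalues of self-adjoint operators, so they are real. They are pairwise distinct, because $n\mapsto z_n$ is injective by (A1) and $B$ is injective on $\R^m$. The $\psi_n$ are therefore orthogonal. Let $\E$ be their closed linear span.

\begin{proposition}\label{basis}
$\E=L^2(\T^l)$.
\end{proposition}

\begin{proof}
Suppose that $\E^\perp\ne\{0\}$. The space $\E$ is spanned by joint eigenvectors, so $\E^\perp$ is invariant under the joint spectral measure given by Lemma \ref{strong}. Let $E\in\R^m$ be a point in the support of the restriction of this measure to $\E^\perp$, and put $d=\inf_n|B(z_n)-E|$. Given $\eta>0$, choose $w\in\E^\perp\cap\D$ and $n\in\Z^l$ with
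\[
\|w\|=1,\qquad\|(H-E)w\|\le\eta,\qquad|B(z_n)-E|\le d+\eta .
\]
Set $u=\varphi_n^{-1}w$ and $Y=\|(L-z_n)u\|$. We show first that $Y$ is small, and then that $w$ is close to $\E$.

By \eqref{key} and Proposition \ref{vanish},
\begin{equation}\label{quasi}
(L-z_n)u+Ru+(B(z_n)-E)u=u',\qquad u':=\varphi_n^{-1}(H-E)w .
\end{equation}
Here $\|u\|\le\Gamma$ and $\|u'\|\le\Gamma\eta$, so \eqref{R} gives
\[
\tfrac34Y\le d\,\|u\|+2\Gamma\eta .
\]
Equation \eqref{quasi} can also be written
\[
(B(L)-E)u=u'-Ru+\big(b(L)-b(z_n)\big)u .
\]
The left side has norm at least $d\,\|u\|$, and $b$ is $\frac14$-Lipschitz. Hence
\[
d\,\|u\|\le\Gamma\eta+\tfrac12Y .
\]
The two inequalities together give $Y\le12\,\Gamma\eta$.

Now consider the operator $T=\sum_qe_q\,\hat\varphi_q(L)$. It is bounded by \eqref{Gamma}, and $Te_{n'}=\psi_{n'}$ for all $n'\in\Z^l$, so $Tu\in\E$. Since $w=\varphi_nu$ is a unit vector orthogonal to $\E$, the estimates \eqref{cauchy} and \eqref{Gamma} give
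\[
1\le\|Tu-w\|\le\sum_q\big\|\big(\hat\varphi_q(L)-\hat\varphi_q(z_n)\big)u\big\|\le\frac{\Gamma}{\sigma'}\,Y\le\frac{12\,\Gamma^2}{\sigma'}\,\eta .
\]
As $\Gamma$ does not depend on $\eta$, this is a contradiction for small $\eta$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Part (1) was proved in Section \ref{weyl}. By Proposition \ref{basis}, the formula $Ue_n=\psi_n/\|\psi_n\|$ defines a unitary operator. By Proposition \ref{vanish}, the self-adjoint operators $U^{-1}H_\mu U$ and $B_\mu(L)$ both multiply each $e_n$ by $B_\mu(z_n)$. They are therefore equal, which is part (2).
\end{proof}

\begin{remark}
Part (2) for a given $\hbar$ uses (A3) only for that $\hbar$. If one wants $B$ to be real on all of $\R^m$, it suffices to replace $B(z)$ by $\frac12\big(B(z)+\overline{B(\bar z)}\big)$. This changes neither the bounds nor the values $B(z_n)$.
\end{remark}

\section{The case $m=l$}

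If $\omega$ is invertible, then $|\omega q|$ is bounded below for $q\ne0$, so (A1) holds. Moreover every symbol is a function of $(\omega\xi,x,\hbar)$. This proves Corollary \ref{vey}.

\begin{remark}\label{width}
The case $m=l=1$ shows that the width of the domain of $B$ has to be measured in units of $\uom$. Let $0<\omega<\frac12$ and $\rho\omega<c<\rho/2$, and take $\V(z)=\varepsilon/(z^2+c^2)$. The norms of $\V$ and $\V'$ with $\sigma=\rho\omega$ are $O(\varepsilon)$. We have $H=G(L)$, where $G(z)=z+\V(z)$ is a diffeomorphism of $\R$ for small $\varepsilon>0$.

Suppose that $H$ is unitarily conjugate to $B^\hbar(L)$, with $B^\hbar$ holomorphic and locally bounded in $\{|\Im z|<\rho/2\}$, uniformly in $\hbar$. Then $G^{-1}\circ B^\hbar$ permutes $\hbar\omega\Z$, so its difference quotients between neighbouring lattice points are nonzero integers. By Montel's theorem $B^\hbar$ has a holomorphic limit $B^*$ along a sequence $\hbar\to0$. The derivative of $G^{-1}\circ B^*$ on $\R$ is then a nonzero integer $J$, so $B^*(z)=G(Jz+a)$ for some $a\in\R$. This function has poles with $|\Im z|=c/|J|<\rho/2$, a contradiction.
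\end{remark}

\end{document}
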